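\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{{\lvert #1 \rvert}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Chern classes of flag manifolds need not be unimodal]{Chern classes of flag manifolds need not be unimodal in the Schubert basis}
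\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Expand the Chern-Schwartz-MacPherson class of a Schubert variety in the Schubert basis, and add the coefficients in each dimension. Aluffi, Mihalcea, Sch\"urmann and Su conjectured that the resulting sequence is unimodal for every generalized flag manifold, and log-concave in type $A$. We disprove both statements. For the Grassmannian of isotropic planes in $\C^N$, with $N$ large, the sequence has at least $N^{1/3}/14$ strict local maxima. Log-concavity fails for the variety of incident points and hyperplanes of $\P^m$, for every $m\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chern-Schwartz-MacPherson classes \cite{Mac74} extend the total Chern class of a manifold to singular and noncompact varieties, and their coefficients often obey strong inequalities. For the complement of a hyperplane arrangement, the coefficients form a log-concave sequence up to sign \cite{Huh12}. For a Schubert cell, the coefficients in the Schubert basis are nonnegative: this was conjectured for Grassmannians in \cite{AM09}, proved in that case by Huh \cite{Huh16}, and proved for all flag manifolds in \cite{AMSS23}. This paper is about a proposed refinement of the last result.

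Let $X=G/P$ be a generalized flag manifold, with Schubert varieties $X_w$. Write
\[
\csm(X_w)=\sum_v c_{v,w}[X_v],\qquad H_{X_w}(t)=\sum_v c_{v,w}\,t^{\dim X_v}.
\]
Following \cite{AMSS22}, we call $H_{X_w}(t)$ the {\em $H$-polynomial} of $X_w$. It is monic, its coefficients are nonnegative, and its constant term is the Euler characteristic of $X_w$. A polynomial $\sum a_kt^k$ is {\em unimodal} if its coefficients first weakly increase and then weakly decrease, and {\em log-concave} if $a_k^2\geq a_{k-1}a_{k+1}$ for all $k$. We call $k$ a {\em peak} if $a_{k-1}<a_k>a_{k+1}$, so a unimodal polynomial has at most one peak.

For instance, $H_{\P^m}(t)=\big((1+t)^{m+1}-1\big)/t$ is log-concave. The five-dimensional quadric has
\[
H(t)=t^5+5t^4+11t^3+26t^2+18t+6,
\]
which is unimodal without being log-concave. Aluffi, Mihalcea, Sch\"urmann and Su made the following general prediction.

\begin{cnj}[\cite{AMSS22}]\label{cnj:main}
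Let $X_w$ be a Schubert variety in a generalized flag manifold $G/P$.
\begin{enumerate}
\item[(a)] The polynomial $H_{X_w}(t)$ is unimodal, with no internal zeros.
\item[(b)] If $G$ has type $A$, then $H_{X_w}(t)$ is log-concave.
\end{enumerate}
\end{cnj}

The closest earlier statement is a conjecture of Mihalcea and Singh \cite{MS23} on Mather classes in cominuscule spaces.

We show that both parts of Conjecture~\ref{cnj:main} fail, already when $X_w$ is the flag manifold itself. In that case $\csm(X)=c(TX)\cap[X]$. Our main result concerns the variety $\OG(2,N)$ of planes in $\C^N$ that are isotropic for a nondegenerate quadratic form, a flag manifold of type $B$ or $D$ according to the parity of $N$.

\begin{thm}\label{thm:peaks}
Fix $\varepsilon>0$. If $N$ is sufficiently large, then every even integer $k$ with
\begin{equation}\label{eq:window}
(1+\varepsilon)N\leq (N-k)^3\leq\left(\tfrac32-\varepsilon\right)N
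\end{equation}
is a peak of $H_{\OG(2,N)}(t)$. In particular, this polynomial has at least $N^{1/3}/14$ peaks for all large $N$.
\end{thm}

In type $A$, we use the variety $\Fl(1,m;m+1)$ of pairs consisting of a point of $\P^m$ and a hyperplane through it.

\begin{thm}\label{thm:typeA}
For every $m\geq3$, the $H$-polynomial $\sum a_kt^k$ of $\Fl(1,m;m+1)$ satisfies $a_m^2<a_{m-1}a_{m+1}$.
\end{thm}

Theorem~\ref{thm:typeA} comes from a single jump in the middle dimension, and is proved by a short calculation in \S\ref{sec:typeA}. Theorem~\ref{thm:peaks} needs two effects to occur together. In the lower half of the dimensions, the sum of the Schubert coefficients telescopes (Proposition~\ref{prp:formula}), leaving essentially a difference of two Gaussian profiles. Their second derivatives cancel at the center, which makes the top of the sequence unusually flat. One of the two profiles also carries a small correction that depends on the parity of $k$, and on the flat part this correction decides the signs of consecutive differences. For an earlier failure of unimodality among Schubert varieties, concerning their Betti numbers, see Stanton \cite{St90}.

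Our results do not decide Conjecture~\ref{cnj:main} for ordinary Grassmannians or for complete flag manifolds. They also leave the conjecture of \cite{MS23} open. Since our examples are smooth, however, they show that the latter cannot be extended to all flag manifolds of Picard number one.

\section{Background and notation}\label{sec:background}

All varieties are complex. For intersection theory we follow \cite{Fu98}, and for Schubert varieties in isotropic Grassmannians, \cite{BKT09}.

\subsection{Zero loci}

Suppose that $\iota\colon X\hookrightarrow Y$ is the zero locus of a transverse section of a vector bundle $\mathcal E$ on a smooth variety $Y$. The normal bundle sequence and the projection formula give
\begin{equation}\label{eq:adjunction}
c(TX)=\iota^*\frac{c(TY)}{c(\mathcal E)},\qquad
\iota_*\csm(X)=\frac{c(TY)\,c_{\mathrm{top}}(\mathcal E)}{c(\mathcal E)}\cap[Y].
\end{equation}

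\subsection{The Grassmannian of planes}\label{ss:grass}

Let $e_1,\ldots,e_N$ be the standard basis of $\C^N$, with coordinates $z_1,\ldots,z_N$, and put $E_i=\langle e_1,\ldots,e_i\rangle$. The Schubert varieties of $Y=\Gr(2,N)$ are
\[
Y_{ij}=\set{V\mid V\cap E_i\neq0,\ V\subseteq E_j},\qquad 1\leq i<j\leq N,
\]
and $\dim Y_{ij}=i+j-3$. We write $Y_{ij}^\circ$ for the open cell of $Y_{ij}$.

Let $\mathcal S$ be the tautological subbundle, and $x,y$ the Chern roots of $\mathcal S^*$. Since $TY=\mathcal S^*\otimes(\C^N/\mathcal S)$,
\begin{equation}\label{eq:cgrass}
c(TY)=\frac{(1+x)^N(1+y)^N}{1-(x-y)^2}.
\end{equation}
The Schur polynomials $s_{p,q}=(x^{p+1}y^q-x^qy^{p+1})/(x-y)$, for $p\geq q\geq0$, form a basis of the symmetric polynomials. The class of $Y_{ij}$ is $s_{N-1-i,N-j}$, and $s_{p,q}$ vanishes on $Y$ if $p>N-2$: see \cite[\S14.7]{Fu98}. Multiplying by $x-y$, we see that a symmetric power series $\sum F(p,q)x^py^q$ defines a class in which the coefficient of $[Y_{ij}]$ is
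\begin{equation}\label{eq:schur}
F(N-1-i,N-j)-F(N-i,N-j-1).
\end{equation}
Here $F(p,-1)=0$.

\subsection{Isotropic planes}\label{ss:og}

Let $N\geq5$ and $n=\lfloor N/2\rfloor$. Equip $\C^N$ with the quadratic form $Q=\sum_i z_iz_{N+1-i}$, so that $E_i^\perp=E_{N-i}$. Then $X=\OG(2,N)$ is the zero locus in $Y$ of a transverse section of $\Sym^2\mathcal S^*$, and $\dim X=2N-7$.

Call a pair $i<j$ {\em admissible} if $\langle e_i,e_j\rangle$ is isotropic, that is, if none of $2i$, $2j$, $i+j$ equals $N+1$. The Schubert cells of $X$ are the intersections $X\cap Y_{ij}^\circ$ for admissible pairs, and we denote their closures by $X_{ij}$.

By \eqref{eq:adjunction} and \eqref{eq:cgrass}, the class $\iota_*\csm(X)$ is given by the power series
\begin{equation}\label{eq:defF}
\sum_{p,q\geq0}F(p,q)x^py^q=(1+x)^N(1+y)^N g(x,y),
\end{equation}
where
\[
g(x,y)=\frac{4xy(x+y)}{\big(1-(x-y)^2\big)(1+2x)(1+2y)(1+x+y)}.
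\]
From now on $F(p,q)$ is defined by \eqref{eq:defF}. Note that $g$ does not depend on $N$.

\section{A counterexample to log-concavity}\label{sec:typeA}

In this section only, $X=\Fl(1,m;m+1)$. It is the hypersurface $\sum_{r=0}^m u_rv_{m-r}=0$ in $\P^m\times\P^m$, and we let $x,y$ be the two hyperplane classes. Let $\P^i\subseteq\P^m$ be the span of the first $i+1$ coordinate points. The Schubert varieties of $X$ are the intersections
\[
X\cap(\P^i\times\P^j),\qquad 0\leq i,j\leq m,\quad i+j\neq m.
\]
If $i+j<m$, this is all of $\P^i\times\P^j$. If $i+j>m$, it is a reduced and irreducible divisor there, since the equation restricts to a bilinear form of rank $i+j-m+1\geq2$.

Define integers $b_d$ by
\begin{equation}\label{eq:defb}
\sum_{d\geq0}b_dt^d=\frac{(1+t)^{2m+2}}{1+2t}.
\end{equation}

\begin{lem}\label{lem:middle}
If $H_X(t)=\sum a_kt^k$ and $m\geq2$, then
\[
a_{m+1}=b_{m-2},\qquad a_m=b_{m-1},\qquad a_{m-1}=2b_m-2.
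\]
\end{lem}

\begin{proof}
By \eqref{eq:adjunction}, $c_d(TX)$ is represented by the degree-$d$ part $c_d(x,y)$ of
\[
\frac{(1+x)^{m+1}(1+y)^{m+1}}{1+x+y}.
\]
The sum of the coefficients of $c_d(x,y)$ is $b_d$.

For $i+j>m$, the class $x^{m-i}y^{m-j}\cap[X]$ is that of the Schubert variety $X\cap(\P^i\times\P^j)$. Thus every monomial of degree $d<m$ is a Schubert class, and $a_{2m-1-d}=b_d$. This gives the first two equalities.

The Schubert varieties of dimension $m-1$ are the products $\P^i\times\P^j$ with $i+j=m-1$. Their classes in $\P^m\times\P^m$ are the monomials of degree $m+1$ other than $x^{m+1}$ and $y^{m+1}$. These classes are linearly independent, and the two excluded monomials vanish. So $a_{m-1}$ is the sum of the coefficients of $(x+y)c_m(x,y)$, with those of $x^{m+1}$ and $y^{m+1}$ left out. The full sum is $2b_m$. Setting $y=0$, or $x=0$, shows that each omitted coefficient is $1$.
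\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
Writing $1+2t=(1+t)^2-t^2$ in \eqref{eq:defb} and expanding, we obtain
\begin{equation}\label{eq:bsum}
b_d=\sum_{0\leq j\leq d/2}\binom{2m-2j}{d-2j}\qquad(0\leq d\leq m).
\end{equation}
For $m=3,4,5,6$, Lemma~\ref{lem:middle} then gives $(a_{m+1},a_m,a_{m-1})$ as
\[
(6,16,46),\quad(29,62,170),\quad(128,239,626),\quad(541,920,2324),
\]
respectively, and the inequality holds in each case.

Now let $m\geq7$. A termwise comparison in \eqref{eq:bsum} shows that $b_{m-1}\leq b_m-1$. By \eqref{eq:defb} and \eqref{eq:bsum},
\[
b_{m-1}+2b_{m-2}=\binom{2m+2}{m-1}
=\frac{(2m+2)(2m+1)}{(m-1)(m+3)}\binom{2m}{m-2}
\leq4\binom{2m}{m-2}<4b_{m-2},
\]
so $b_{m-1}<2b_{m-2}$. Multiplying the two bounds, we get $b_{m-1}^2<b_{m-2}(2b_m-2)$, which is the assertion.
\end{proof}

\begin{exa}
For points and planes in $\P^3$, the whole polynomial is
\[
H_{\Fl(1,3;4)}(t)=t^5+6t^4+16t^3+46t^2+36t+12,
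\]
and $16^2=256<276=6\cdot46$.
\end{exa}

\section{A coefficient formula for isotropic planes}\label{sec:formula}

We return to $X=\OG(2,N)$ and the notation of \S\ref{ss:og}, and write $H_X(t)=\sum a_kt^k$.

\begin{prp}\label{prp:formula}
For $n-2\leq k\leq N-4$, we have
\begin{multline}\label{eq:formula}
a_k=F\big(N-2-\lfloor k/2\rfloor,\,N-2-\lceil k/2\rceil\big)\\
-\tfrac12F(N+n-3-k,\,N-n-1)-\tfrac12F(N-1,\,N-3-k).
\end{multline}
\end{prp}

The proof rests on a standard comparison of the Schubert classes of $X$ and $Y$, for which we include an argument.

\begin{lem}\label{lem:push}
The Schubert varieties of $X$ of dimension at most $N-4$ are the $X_{ij}$ with $i+j\leq N$. For these,
\[
\iota_*[X_{ij}]=
\begin{cases}
[Y_{ij}] & \text{if $j\leq n$,}\\
[Y_{in}] & \text{if $j=n+1$ (so $N$ is even),}\\
2[Y_{i,j-1}] & \text{if $j\geq n+2$.}
\end{cases}
\]
\end{lem}

\begin{proof}
Let $(i,j)$ be admissible, with $i+j\leq N$. If $j\leq n$, then $E_j$ is isotropic and $X_{ij}=Y_{ij}$. If $j=n+1$, then $N=2n$, $i\leq n-1$, and $Q$ restricts to $2z_nz_{n+1}$ on $E_{n+1}$. So a plane in $Y_{ij}^\circ$ is isotropic exactly when $z_n$ vanishes on it. Hence $X_{ij}$ is the image of $Y_{in}$ under the linear map exchanging $e_n$ and $e_{n+1}$.

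Suppose that $j\geq n+2$. Consider the projective bundle
\[
Z=\set{(L,V)\mid L\in\P(E_i),\ L\subset V\subseteq E_j,\ \dim V=2}
\]
over $\P(E_i)$. The projection $Z\to Y_{ij}$ is an isomorphism over the planes $V\not\subseteq E_i$. The restriction of $Q$ to $E_j$ has radical $E_{N-j}\supseteq E_i$, so it defines a section of $(V/L)^{-2}$ on $Z$. In each fiber $\P(E_j/L)$, this section cuts out a quadric of rank $2j-N\geq3$. Its zero divisor is therefore reduced and irreducible, and maps birationally onto $X\cap Y_{ij}=X_{ij}$. Likewise, $z_j$ defines a section of $(V/L)^{-1}$, whose zero divisor is reduced and maps birationally onto $Y_{i,j-1}$. The first divisor is linearly equivalent to twice the second, which proves the third case.

In all three cases $\dim X_{ij}\leq N-4$. The involution $(i,j)\mapsto(N+1-j,N+1-i)$ shows that exactly half of the admissible pairs satisfy $i+j\leq N$. Since $\dim X=2N-7$, Poincar\'e duality shows that exactly half of the Schubert varieties have dimension at most $N-4$. So we have found all of them.
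\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:formula}]
The $k$-dimensional Schubert varieties of $Y$ are the $Y_{k+3-j,j}$ with $\lceil k/2\rceil+2\leq j\leq k+2$. Let $\gamma_j$ be the coefficient of $[Y_{k+3-j,j}]$ in $\iota_*\csm(X)$. By Lemma~\ref{lem:push}, the linear functional that gives $[Y_{k+3-j,j}]$ the value $1$ for $j\leq n$, and $\frac12$ for $j>n$, takes the value $1$ on the image of every $k$-dimensional Schubert class of $X$. Therefore
\[
a_k=\sum_{j=\lceil k/2\rceil+2}^{n}\gamma_j+\frac12\sum_{j=n+1}^{k+2}\gamma_j.
\]
Here $\lceil k/2\rceil+1\leq n\leq k+2$, by the hypothesis on $k$, and either sum may be empty.

Put $f(q)=F(2N-4-k-q,\,q)$. By \eqref{eq:schur}, $\gamma_j=f(N-j)-f(N-j-1)$. Both sums telescope, and
\[
a_k=f\big(N-2-\lceil k/2\rceil\big)-f(N-n-1)+\tfrac12\big(f(N-n-1)-f(N-3-k)\big).
\]
This is \eqref{eq:formula}.
\end{proof}

\begin{exa}
For $N=5$, the degree-$5$ part of \eqref{eq:defF} is $12xy(x+y)(x^2+xy+y^2)$. So $F(3,2)=24$ and $F(4,1)=12$, and \eqref{eq:formula} gives $a_1=24-12-6=6$. This agrees with $\OG(2,5)\cong\P^3$, whose second Chern class is six times the class of a line.
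\end{exa}

\section{Application to unimodality}\label{sec:peaks}

Throughout this section $N\to\infty$, and all implied constants are absolute.

\subsection{A Gaussian estimate}

We apply Laplace's method to \eqref{eq:defF}. We shall need an error of relative size $o(1/N)$, but only up to an additive constant, since we are going to take differences. The contour has to be chosen with some care because $g$ has poles inside the unit polydisc. Set
\[
C_N=\frac{2\cdot4^N}{\pi N}\,g(1,1)=\frac{16\cdot 4^N}{27\pi N}.
\]

\begin{lem}\label{lem:gauss}
There are real numbers $\eta_N$, depending only on $N$, with the following property. If $p=\frac{N+1}2+u$ and $q=\frac{N+1}2+v$ are integers, and $\abs u,\abs v\leq3N^{1/3}$, then
\[
F(p,q)/C_N=e^{-2(u^2+v^2)/N}+\eta_N+O(N^{-7/6}).
\]
\end{lem}

\begin{proof}
Substitute $x=ze^{\ii\phi}$ and $y=ze^{-\ii\phi}$, where $\abs\phi\leq\pi/2$. The factors in the denominator of $g$ become
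\[
1+4z^2\sin^2\phi,\qquad 1+2ze^{\pm\ii\phi},\qquad 1+2z\cos\phi.
\]
All their zeros satisfy $\operatorname{Re}z\leq0$ and $\abs z\geq\frac12$. So, for $z$ in the compact set
\[
D=\set{\abs z\leq\tfrac25}\cup\set{\abs z\leq1,\ \abs{\arg z}\leq\tfrac\pi3},
\]
the function $g$ is analytic, and is bounded uniformly in $\phi$. We have $(1+x)(1+y)=z(z+z^{-1}+2\cos\phi)$. Extracting first the coefficient of $z^{p+q}$ and then that of $e^{\ii(p-q)\phi}$, we get
\begin{equation}\label{eq:cauchy}
F(p,q)=\frac1{2\pi^2\ii}\int_{-\pi/2}^{\pi/2}\oint_{\partial D}
\big(z+z^{-1}+2\cos\phi\big)^N g\;z^{-1-u-v}e^{\ii(v-u)\phi}\,\frac{dz}z\,d\phi.
\end{equation}
An interval of length $\pi$ suffices here, because the exponents of $e^{\ii\phi}$ in the coefficient of $z^{p+q}$ all have the same parity.

Write $z=re^{\ii\theta}$. On the part of $\partial D$ with $r<1$, we have $r\geq\frac25$ and $\cos\theta\leq\frac12$, so
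\[
\abs{z+z^{-1}}\leq2.9,\qquad\abs{z+z^{-1}+2}=r+r^{-1}+2\cos\theta\leq3.9.
\]
By convexity, $\abs{z+z^{-1}+2\cos\phi}\leq3.9$ there. This part of the contour contributes $O\big(3.9^N(5/2)^{\abs u+\abs v}\big)$ to \eqref{eq:cauchy}, which is exponentially small compared with $C_N$.

On the remaining arc, put $\alpha=\theta+\phi$ and $\beta=\theta-\phi$. These range over the rectangle $R$ given by $\abs{\alpha+\beta}\leq2\pi/3$ and $\abs{\alpha-\beta}\leq\pi$. The contribution of the arc, divided by $C_N$, is
\begin{equation}\label{eq:arc}
\frac N{8\pi}\iint_{\R^2}A(\alpha,\beta)\,e^{-\ii(u\alpha+v\beta)}\,d\alpha\,d\beta,
\end{equation}
where $A=0$ outside $R$, and on $R$
\[
A(\alpha,\beta)=\Big(\cos\frac\alpha2\cos\frac\beta2\Big)^N h(\alpha,\beta),\qquad
h(\alpha,\beta)=e^{-\ii(\alpha+\beta)/2}\,\frac{g(e^{\ii\alpha},e^{\ii\beta})}{g(1,1)}.
\]
At $(1,1)$, both logarithmic derivatives of $g$ are equal to
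\[
1+\tfrac12-\tfrac23-\tfrac13=\tfrac12.
\]
So $h$ has no linear term: with $\rho^2=\alpha^2+\beta^2$, we have $h=1+O(\rho^2)$ on $R$. Moreover, $\abs\alpha,\abs\beta\leq5\pi/6$ on $R$, and in this range $\log\cos(\alpha/2)+\alpha^2/8$ is nonpositive and $O(\alpha^4)$. It follows that $B=A-e^{-N\rho^2/8}$ satisfies
\begin{equation}\label{eq:Bbound}
B(\alpha,\beta)=O\big((\rho^2+N\rho^4)e^{-N\rho^2/8}\big)
\end{equation}
on $R$. The same bound holds outside $R$, where $\rho$ is bounded away from zero.

Replacing $A$ by $e^{-N\rho^2/8}$ in \eqref{eq:arc} gives exactly $e^{-2(u^2+v^2)/N}$. Let $\eta_N=\frac N{8\pi}\iint B$, which is real since $B(-\alpha,-\beta)=\overline{B(\alpha,\beta)}$. By \eqref{eq:Bbound}, the remaining error is
\[
\frac N{8\pi}\iint B\cdot\big(e^{-\ii(u\alpha+v\beta)}-1\big)
=O\Big(N(\abs u+\abs v)\iint\rho\,\abs B\Big)
=O\big(N\cdot N^{1/3}\cdot N^{-5/2}\big).
\]
This is $O(N^{-7/6})$.
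\end{proof}

\subsection{Locating the peaks}

It remains to combine this estimate with the exact formula of \S\ref{sec:formula}. Let
\[
\kappa=n+\frac{3-N}2=\begin{cases}1&\text{if $N$ is odd,}\\ 3/2&\text{if $N$ is even.}\end{cases}
\]

\begin{prp}\label{prp:difference}
Let $s=N-5-k$, and suppose that $0\leq s\leq2N^{1/3}$. Then
\[
\frac{N}{C_N}\,(a_{k-1}-a_k)=2\kappa-\frac{2s^3}N-(-1)^k+O(N^{-1/6}).
\]
\end{prp}

\begin{proof}
We first estimate $a_k$ for $0\leq s\leq2N^{1/3}+1$. For large $N$, Proposition~\ref{prp:formula} applies, and we treat the three terms of \eqref{eq:formula} in turn. Let $\delta_k\in\set{0,1}$ be the residue of $k$ modulo $2$.

In the notation of Lemma~\ref{lem:gauss}, the first term has $u+v=s$ and $u-v=\delta_k$. So $2(u^2+v^2)=s^2+\delta_k$, and
\[
e^{-2(u^2+v^2)/N}=e^{-s^2/N}-\frac{\delta_k}N+O(N^{-4/3}).
\]
The second term has $u=s+\kappa$ and $v=-\kappa$. For the third, note that $g$ is analytic on the polydisc $\abs x\leq\frac25$, $\abs y\leq\frac1{100}$. Cauchy's inequality gives
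\[
F(N-1,s+2)=O\big((1.4\cdot1.01\cdot2.5)^N\,100^{s}\big)=O\big(3.535^N\,100^s\big),
\]
which is exponentially small compared with $C_N$. Altogether,
\begin{equation}\label{eq:ak}
\frac{a_k}{C_N}=\psi(s)-\frac{\delta_k}N+\frac{\eta_N}2+O(N^{-7/6}),
\end{equation}
where
\[
\psi(s)=e^{-s^2/N}-\tfrac12e^{-2((s+\kappa)^2+\kappa^2)/N}.
\]
For real $s$ in the same range, expanding the exponentials to first order gives
\begin{align*}
N\psi'(s)&=-2s\,e^{-s^2/N}+2(s+\kappa)\,e^{-2((s+\kappa)^2+\kappa^2)/N}\\
&=\Big(-2s+\frac{2s^3}N\Big)+\Big(2s+2\kappa-\frac{4s^3}N\Big)+O(N^{-1/3})\\
&=2\kappa-\frac{2s^3}N+O(N^{-1/3}).
\end{align*}
Replacing $k$ by $k-1$ replaces $s$ by $s+1$, and $\delta_{k-1}-\delta_k=(-1)^k$. The claim now follows from \eqref{eq:ak} and the mean value theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
Let $k$ be an even integer satisfying \eqref{eq:window}, and put $\lambda=(N-k)^3/N$. For large $N$, Proposition~\ref{prp:difference} applies to both $k$ and $k+1$, and in both cases $s^3/N=\lambda+O(N^{-1/3})$. Since $1\leq\kappa\leq\frac32$, we obtain
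\begin{align*}
\frac N{C_N}(a_{k-1}-a_k)&=2\kappa-2\lambda-1+O(N^{-1/6})\leq-2\varepsilon+O(N^{-1/6}),\\
\frac N{C_N}(a_k-a_{k+1})&=2\kappa-2\lambda+1+O(N^{-1/6})\geq2\varepsilon+O(N^{-1/6}).
\end{align*}
The errors are uniform in $k$, so all such $k$ are peaks once $N$ is large enough.

The number of even solutions of \eqref{eq:window} is, for small $\varepsilon$,
\[
\tfrac12\Big(\big(\tfrac32-\varepsilon\big)^{1/3}-(1+\varepsilon)^{1/3}\Big)N^{1/3}+O(1).
\]
As $\frac32>\big(\frac87\big)^3$, the coefficient of $N^{1/3}$ exceeds $\frac1{14}$ if $\varepsilon$ is small enough. This proves the last assertion.
\end{proof}

\begin{rmk}
The choice of weights in the $H$-polynomial is essential to both counterexamples. Suppose that each Schubert class is counted instead with its degree for an ample class $\omega$ on a flag manifold $X$ of dimension $d$. The coefficients become $\int_X c_{d-k}(TX)\,\omega^k$. Since $TX$ is the quotient of a trivial bundle by a subbundle $\mathcal K$, these are mixed intersection numbers of two nef classes on the bundle of lines $\P(\mathcal K)$. They are therefore log-concave, by the Khovanskii-Teissier inequalities \cite[\S1.6]{La04}.
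\end{rmk}

\begin{thebibliography}{AMSS23}

\bibitem[AM09]{AM09}
P.~Aluffi and L.~C. Mihalcea, \emph{Chern classes of Schubert cells and varieties}, J. Algebraic Geom. \textbf{18} (2009), 63--100.

\bibitem[AMSS22]{AMSS22}
P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann, and C.~Su, \emph{From motivic Chern classes of Schubert cells to their Hirzebruch and CSM classes}, arXiv:2212.12509.

\bibitem[AMSS23]{AMSS23}
P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann, and C.~Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern-Schwartz-MacPherson classes of Schubert cells}, Duke Math. J. \textbf{172} (2023), 3257--3320.

\bibitem[BKT09]{BKT09}
A.~S. Buch, A.~Kresch, and H.~Tamvakis, \emph{Quantum Pieri rules for isotropic Grassmannians}, Invent. Math. \textbf{178} (2009), 345--405.

\bibitem[Fu98]{Fu98}
W.~Fulton, \emph{Intersection theory}, second ed., Springer-Verlag, Berlin, 1998.

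\bibitem[Huh12]{Huh12}
J.~Huh, \emph{Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. \textbf{25} (2012), 907--927.

\bibitem[Huh16]{Huh16}
J.~Huh, \emph{Positivity of Chern classes of Schubert cells and varieties}, J. Algebraic Geom. \textbf{25} (2016), 177--199.

\bibitem[La04]{La04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer-Verlag, Berlin, 2004.

\bibitem[Mac74]{Mac74}
R.~D. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. (2) \textbf{100} (1974), 423--432.

\bibitem[MS23]{MS23}
L.~C. Mihalcea and R.~Singh, \emph{Mather classes and conormal spaces of Schubert varieties in cominuscule spaces}, Algebr. Geom. \textbf{10} (2023), 554--575.

\bibitem[St90]{St90}
D.~Stanton, \emph{Unimodality and Young's lattice}, J. Combin. Theory Ser. A \textbf{54} (1990), 41--53.

\end{thebibliography}

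\end{document}
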